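\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\conv}{conv}

\title{The selection-structure Komiya theorem via Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sober\'on recently extended Komiya's KKMS theorem from color classes and matroids to selection structures. We give a short proof of his theorem. We solve linear equations over a single triangulation and then apply Stokes' formula, one face of the polytope at a time. No fixed-point theorem, mapping degree, or limit of triangulations is needed.

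The proof also shows that the connectivity assumption can be weakened to the vanishing of real homology.
\end{abstract}

\maketitle

\section{Introduction}

Many intersection theorems in discrete geometry remain true when the objects are split into color classes and the conclusion may use each class only once. Kalai and Meshulam showed that, in Helly's theorem, a matroid can take the place of the color classes \cite{KM05}. Sober\'on recently went further and replaced the matroid by a \emph{selection structure} \cite{Sob26a}. This is a pair $\Sigma=(\KK,\LL)$, where the simplicial complex $\KK$ lists the choices allowed in the conclusion and the family $\LL$ lists the sets of vertices regarded as large. The structure is $d$-admissible if large sets induce sufficiently connected complexes with no new facets; the precise conditions are in Section~\ref{sec:structures}. Matroids, chessboard complexes, and matching complexes all give examples.

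The purpose of this note is to give a short proof of the KKM theorem for selection structures.

\subsection{KKM covers indexed by a selection structure}

The starting point is the following classic result.

\begin{theorem}[Knaster, Kuratowski, Mazurkiewicz 1929 \cite{KKM29}]
Assign a closed set $A_v$ to each vertex $v$ of a simplex. If every face is covered by the sets assigned to its own vertices, then all the sets $A_v$ have a point in common.
\end{theorem}

Shapley allowed the sets to be indexed by faces \cite{Sha73}, and Komiya replaced the simplex by a polytope \cite{Kom94}. There are colorful versions by Gale \cite{Gal84} and by Frick and Zerbib \cite{FZ19}, and a matroidal version by McGinnis \cite{McG24}. Sober\'on's theorem contains all of these. Throughout, faces of a polytope $P$ are nonempty and include $P$ itself.

\begin{definition}[$\Sigma$-Komiya cover]
Let $\Sigma=(\KK,\LL)$ be a selection structure on a finite set $W$. Closed sets $A^w_\tau\subseteq P$, one for each $w\in W$ and each face $\tau$ of $P$, form a $\Sigma$-Komiya cover if
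\[
\sigma\subseteq\bigcup_{\tau\subseteq\sigma}\ \bigcup_{w\in W'}A^w_\tau
\]
whenever $\sigma$ is a face of $P$ and $W'\subseteq W$ satisfies $W\setminus W'\notin\LL$.
\end{definition}

\begin{theorem}[Sober\'on 2026 \cite{Sob26a}]\label{thm:main}
Let $\Sigma=(\KK,\LL)$ be a $d$-admissible selection structure on a finite set $W$, and let $(A^w_\tau)$ be a $\Sigma$-Komiya cover of a $d$-dimensional polytope $P$. Fix $p\in P$, and a point $y^w_\tau\in\tau$ for each $w\in W$ and each face $\tau$. Then there are a facet $I$ of $\KK$ and faces $\tau_w$ of $P$, for $w\in I$, such that
\[
p\in\conv\{y^w_{\tau_w}:w\in I\}
\qquad\text{and}\qquad
\bigcap_{w\in I}A^w_{\tau_w}\neq\emptyset .
\]
\end{theorem}

Our proof uses less than the stated hypothesis, so it gives the following strengthening at no extra cost.

\begin{theorem}\label{thm:homological}
Theorem~\ref{thm:main} holds for every homologically $d$-admissible selection structure (Definition~\ref{def:admissible}).
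\end{theorem}

\subsection{Earlier proofs and related work}

McGinnis treats the matroid case by refining a triangulation with an algorithm that eliminates circuits, and then applying a Sperner--Shapley theorem \cite{McG24}. The only proof of Theorem~\ref{thm:main} that we know of is Sober\'on's. He first establishes a discrete version. For this he builds a continuous map from $P$ to an expansion of $\KK$, turns it into a face-preserving map $P\to P$, and proves that such maps are surjective by a homotopy and a degree argument. He then passes to the limit over finer and finer triangulations. A similar scheme gives his Borsuk--Ulam theorems for selection structures \cite{Sob26b}.

We keep two ideas from his proof: each simplex of a triangulation gets a complex of nearby labels, and these complexes are used to fill in boundaries one dimension at a time. The simplification is in the rest. Our fillings are solutions of linear equations, so there is no continuous map whose surjectivity must be proved. One line of Stokes' formula shows that the resulting chain covers $P$. The triangulation is chosen once, by Lebesgue's number lemma, so the discrete theorem and the limit disappear as well.

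The tools are classical. Filling in chains is the acyclic carrier argument, which Meunier and Montejano \cite{MM18} used to extend Meshulam's homological Sperner lemma \cite{Mes01}. Integration is a well-known substitute for the degree; see Kannai's proof of the no-retraction theorem \cite{Kan81} and the volume proof of Sperner's lemma by McLennan and Tourky \cite{MT08}. Lemma~\ref{lem:stokes} is a version for chains of the covering property behind the polytopal Sperner lemma of De Loera, Peterson, and Su \cite{DPS02}.

We recall selection structures in Section~\ref{sec:structures} and prove Theorems~\ref{thm:main} and~\ref{thm:homological} in Section~\ref{sec:proof}. Section~\ref{sec:remarks} contains remarks that the proof does not depend on.

\section{Selection structures}\label{sec:structures}

A \emph{selection structure} on a finite set $W$ is a pair $\Sigma=(\KK,\LL)$, where $\KK$ is a simplicial complex on $W$ and $\LL$ is a nonempty upwards-closed family of subsets of $W$. The elements of $W$ are called \emph{sources}. For $U\subseteq W$, we write $\KK[U]$ for the complex of faces of $\KK$ contained in $U$.

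Given nonempty finite sets $D=(D_w)_{w\in U}$, the \emph{parallel expansion} $\KK(U;D)$ is the complex whose faces are the sets
\[
\{(w,a_w):w\in J\},\qquad J\in\KK[U],\quad a_w\in D_w .
\]

\begin{definition}[Admissibility]\label{def:admissible}
Let $d\ge0$. Following \cite{Sob26a}, we call $\Sigma$ \emph{$d$-admissible} if each $U\in\LL$ satisfies the two conditions below.
\begin{itemize}
\item \textup{(Connectedness)} Every parallel expansion $\KK(U;D)$ is $(d-1)$-connected.
\item \textup{(Completion)} Every facet of $\KK[U]$ is a facet of $\KK$.
\end{itemize}
We call $\Sigma$ \emph{homologically $d$-admissible} if the same holds with connectedness replaced by the following condition.
\begin{itemize}
\item \textup{(Filling)} Every parallel expansion $\KK(U;D)$ is nonempty and satisfies $\widetilde H_i(\KK(U;D);\rr)=0$ for $0\le i\le d-1$.
\end{itemize}
\end{definition}

A $(d-1)$-connected complex is nonempty and has no reduced homology in dimensions at most $d-1$ \cite[Thm.~4.32]{Hat02}. Hence connectedness implies filling, and Theorem~\ref{thm:homological} contains Theorem~\ref{thm:main}.

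\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:homological}}\label{sec:proof}

We assume that $P\subseteq\rr^d$, and all chains have real coefficients. An \emph{affine $k$-chain} is a formal linear combination of oriented simplices $[q_0,\dots,q_k]$ with vertices in $\rr^d$, which may be degenerate. Its \emph{support} is the union of the sets $\conv\{q_0,\dots,q_k\}$ over the simplices with nonzero coefficient. We integrate smooth forms over each simplex through its affine parametrization, so Stokes' formula $\int_z\dd\eta=\int_{\partial z}\eta$ holds for all affine chains $z$.

Let $\mathcal T$ be a triangulation of $P$ in which every face of $P$ is a union of simplices. We identify an oriented $k$-dimensional face $\sigma$ of $P$ with the sum of the coherently oriented $k$-simplices of $\mathcal T$ in it. For $k\ge1$, the chain $\partial\sigma$ is then the sum of the facets of $\sigma$ with their induced orientations.

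\begin{lemma}\label{lem:stokes}
Let $\varphi$ be a linear map that sends $k$-chains of $\mathcal T$ to affine $k$-chains and commutes with $\partial$. Suppose that $\varphi$ sends each vertex to a single point, with coefficient $1$, and that for each $\theta\in\mathcal T$ the chain $\varphi(\theta)$ is supported in the smallest face of $P$ containing $\theta$. Then the support of $\varphi(P)$ contains $P$.
\end{lemma}

\begin{proof}
For every oriented $k$-dimensional face $\sigma$ of $P$, the chain $\varphi(\sigma)$ is supported in $\sigma$. We show by induction on $k$ that
\begin{equation}\label{eq:identity}
\int_{\varphi(\sigma)}\omega=\int_\sigma\omega
\end{equation}
for every smooth $k$-form $\omega$ on the affine hull of $\sigma$. If $k=0$, then $\varphi(\sigma)=\sigma$. If $k\ge1$, write $\omega=g\,\dd x_1\wedge\dots\wedge\dd x_k$ in affine coordinates. Taking an antiderivative of $g$ in $x_1$ gives a form $\eta$ with $\dd\eta=\omega$. Summing over the facets $\tau$ of $\sigma$, we get
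\[
\int_{\varphi(\sigma)}\omega
=\int_{\varphi(\partial\sigma)}\eta
=\sum_\tau\int_{\varphi(\tau)}\eta
=\sum_\tau\int_\tau\eta
=\int_\sigma\omega .
\]

The support of $\varphi(P)$ is closed. If it missed a point of $P$, there would be a smooth function $g\ge0$ that is positive at that point and vanishes on the support. For $\sigma=P$ and $\omega=g\,\dd x_1\wedge\dots\wedge\dd x_d$, the left side of \eqref{eq:identity} would be zero and the right side would not.
\end{proof}

To prove the theorem, we construct such a map $\varphi$ using only simplices whose vertices are points $y^w_\tau$ and whose sets $A^w_\tau$ intersect.

\begin{proof}[Proof of Theorem~\ref{thm:homological}]
Call a pair $\alpha=(w,\tau)$ a \emph{label}, and write $A_\alpha=A^w_\tau$ and $y_\alpha=y^w_\tau$. The relatively open sets $O_x=P\setminus\bigcup\{A_\alpha:x\notin A_\alpha\}$, for $x\in P$, cover $P$. By Lebesgue's number lemma, we can take $\mathcal T$ so fine that each simplex lies in some $O_x$. Any $A_\alpha$ that meets $O_x$ contains $x$. Thus
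\begin{equation}\label{eq:fine}
\text{for each $\theta\in\mathcal T$, the sets $A_\alpha$ that meet $\theta$ have a common point.}
\end{equation}

For $\theta\in\mathcal T$, let $\sigma(\theta)$ be the smallest face of $P$ containing $\theta$, and put
\[
D_w(\theta)=\{\tau\subseteq\sigma(\theta):A^w_\tau\cap\theta\neq\emptyset\},
\qquad
U(\theta)=\{w\in W:D_w(\theta)\neq\emptyset\}.
\]
Then $U(\theta)\in\LL$. Otherwise the covering condition for $W'=W\setminus U(\theta)$ would put a vertex of $\theta$ in some $A^w_\tau$ with $\tau\subseteq\sigma(\theta)$ and $w\notin U(\theta)$, which is impossible. So the filling condition applies to $\Gamma(\theta)=\KK(U(\theta);D(\theta))$. The vertices of this complex are labels, and $\Gamma(\theta')\subseteq\Gamma(\theta)$ whenever $\theta'\subseteq\theta$.

Orient the simplices of $\mathcal T$. For each $k$-simplex $\theta$ we choose a $k$-chain $c(\theta)$ in $\Gamma(\theta)$, by induction on $k$, and extend $c$ linearly. If $k=0$, let $c(\theta)$ be any vertex of $\Gamma(\theta)$. If $1\le k\le d$, then $c(\partial\theta)$ is a reduced $(k-1)$-cycle in $\Gamma(\theta)$: its coefficients sum to zero when $k=1$, and its boundary is $c(\partial\partial\theta)=0$ when $k\ge2$. By the filling condition, we can choose $c(\theta)$ with
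\[
\partial c(\theta)=c(\partial\theta).
\]

Let $\varphi(\theta)$ be the affine chain obtained from $c(\theta)$ by replacing each label $\alpha$ by the point $y_\alpha$. All these points lie in $\sigma(\theta)$, so Lemma~\ref{lem:stokes} applies and $p$ is in the support of $\varphi(P)$. Hence there are $\theta\in\mathcal T$ and a face $\{(w,\tau_w):w\in J\}$ of $\Gamma(\theta)$ with
\[
p\in\conv\{y^w_{\tau_w}:w\in J\}.
\]
Extend $J$ to a facet $I$ of $\KK[U(\theta)]$, and pick any $\tau_w\in D_w(\theta)$ for $w\in I\setminus J$. By completion, $I$ is a facet of $\KK$. The sets $A^w_{\tau_w}$ with $w\in I$ all meet $\theta$, so they have a common point by \eqref{eq:fine}.
\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{On the discrete version}

The fineness of $\mathcal T$ is used only in the last sentence of the proof, and the covering condition is used only at vertices of $\mathcal T$. For an arbitrary face-refining triangulation and sets $A^w_\tau$ of its vertices, the same argument therefore finds a facet $I$ and faces $\tau_w$ such that $p\in\conv\{y^w_{\tau_w}:w\in I\}$ and one simplex has a vertex in each $A^w_{\tau_w}$. This is the selection-structure Sperner--Shapley theorem of \cite{Sob26a}.

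\subsection{Filling is weaker than connectedness}

For $d=2$, the selection structures built from matching complexes of graphs in \cite{Sob26a} require large sets to contain a copy of $K_8$. In Theorem~\ref{thm:homological}, a copy of $K_7$ is enough.

\begin{example}
Let $N\ge7$ and let $W$ be the edge set of $K_N$. Let $\KK$ consist of the matchings with at most three edges, and let $\LL$ consist of the edge sets that contain a copy of $K_7$. Then $(\KK,\LL)$ is homologically $2$-admissible but not $2$-admissible.
\end{example}

\begin{proof}
The matching complex $M_7$ of $K_7$ is connected, and Bouc showed that $H_1(M_7;\zz)\cong\zz/3\zz$ \cite{Bou92}; see also \cite{SW07}. Since $M_7=\KK[U]$ for some $U\in\LL$, connectedness fails.

For $U\in\LL$, a parallel expansion $\KK(U;D)$ is the $2$-skeleton of the matching complex of a multigraph containing $K_7$. As in \cite{Sob26a}, we start from $K_7$ and add the other edges one at a time. Each new edge attaches a cone over the matching complex of a multigraph containing $K_5$. That complex is connected, because $M_5$ is the Petersen graph and every further edge is disjoint from some edge of $K_5$. The groups $\widetilde H_0$ and $\widetilde H_1$ of $M_7$ vanish over $\rr$, and by the Mayer--Vietoris sequence they still vanish after each step. This proves filling.

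Finally, a matching with at most two edges misses at least three vertices of $K_7$, so it can be extended inside $U$. This proves completion.
\end{proof}

\end{document}
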